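\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\bs}{\backslash}
\newcommand{\ol}{\overline}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Complete Non-Self-Adjointness]{A Short Proof of
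Complete Non-Self-Adjointness for Schr\"odinger Operators with
Operator-Valued Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cH$ be a separable complex Hilbert space and
$\tau=-(d^2/dx^2)I_{\cH}+V(x)$, where $V(\cdot)=V(\cdot)^*\in\cB(\cH)$ is
weakly measurable with locally integrable norm. Gesztesy, Naboko, Weikard, and
Zinchenko proved that the minimal operator of $\tau$ on a half-line, regular at
the finite endpoint and in the limit-point case at infinity, is completely
non-self-adjoint. They deduced that Donoghue-type $m$-functions carry all
spectral information on the self-adjoint half-line and full-line realizations
of $\tau$.

We prove this theorem from unique solvability of the initial value problem and
the mean value property of entire functions. The proof uses no self-adjoint
extension, Weyl--Titchmarsh solution, Green's function, or spectral theorem,
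and it does not need the limit-point assumption. We also derive the spectral
consequences, and we obtain the explicit formulas for the Donoghue-type
$m$-functions without eigenfunction expansions.
\end{abstract}

\maketitle

{\scriptsize \tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note concerns the deficiency subspaces of Schr\"odinger operators
generated by
\begin{equation}
\tau=-(d^2/dx^2)I_{\cH}+V(x)   \label{1.1}
\end{equation}
on the half-lines $J_+=(x_0,\infty)$ and $J_-=(-\infty,x_0)$, and on $\bbR$.
The values of $V$ are bounded self-adjoint operators in a separable complex
Hilbert space $\cH$, and $x_0\in\bbR$ is a regular endpoint of $J_\pm$ (see
Hypothesis \ref{h2.1}). Weyl--Titchmarsh and spectral theory in this generality
were developed by Gesztesy, Weikard, and Zinchenko \cite{GWZ13},
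\cite{GWZ13b}, who also survey the earlier literature.

Let $\dot A$ be a densely defined, closed, symmetric operator in a Hilbert
space $\cK$, with deficiency subspaces $\cN_z=\ker(\dot A^*-zI)$,
$z\in\bbC\bs\bbR$. It is called {\it completely non-self-adjoint}, or {\it
simple}, if these subspaces together span a dense subspace of $\cK$. With a
self-adjoint extension $A$ of $\dot A$ one associates the Donoghue-type
$m$-function (cf.\ \cite{Do65}, \cite{GKMT01})
\begin{equation}
M^{Do}_{A,\cN_i}(z)=zI_{\cN_i}+(z^2+1)P_{\cN_i}(A-zI)^{-1}\big|_{\cN_i},
\quad z\in\bbC\bs\bbR.   \label{1.2}
\end{equation}
When $\dot A$ is completely non-self-adjoint, this function determines $A$ up
to unitary equivalence.

The main theorem of Gesztesy, Naboko, Weikard, and Zinchenko
\cite[Theorem~6.2]{GNWZ} states that the minimal operators $H_{\pm,\min}$ in
$L^2(J_\pm;dx;\cH)$ are completely non-self-adjoint if $\tau$ is in the
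limit-point case at $\pm\infty$. Hence the Donoghue-type $m$-functions of the
half-line and full-line Schr\"odinger operators contain all their spectral
information, multiplicities included \cite[Remarks~6.5 and 6.9]{GNWZ}. Earlier
results of this kind are due to Gilbert \cite[Theorem~3]{Gi72} for scalar
coefficients, to Dijksma, Langer, and de Snoo \cite[Proposition~7.4]{DLS88} for
Hamiltonian systems, and to Behrndt and Trunk \cite[Proposition~4.8]{BT07} for
indefinite Sturm--Liouville operators. We know these three proofs only through
\cite{GNWZ}, which notes similarities with its own. More recently, Fischbacher,
Naboko, and Wood \cite{FNW} quoted \cite[Theorem~6.2]{GNWZ} as an input to
their study of dissipative Schr\"odinger operators.

The proof in \cite{GNWZ} takes a function $f$ orthogonal to all deficiency
subspaces and applies Stone's formula to a self-adjoint extension. It then
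inserts the Green's function, which is built from the operator-valued
Weyl--Titchmarsh solutions. After the orthogonality is used and the
$m$-function cancels, what remains is entire in the spectral parameter, so the
spectral projections annihilate $f$.

We keep from \cite{GNWZ} the idea that an entire function is what forces $f=0$,
but we obtain and use this function differently. The orthogonality says that
$(H_{+,\min}-zI)u=f$ is solvable for each nonreal $z$. The solution $u=u(z)$
has zero Cauchy data at $x_0$, so on bounded intervals it is entire in $z$. By
symmetry it satisfies
\begin{equation}
\|u(z)\|\le \|f\|/|\Im(z)|.   \label{1.3}
\end{equation}
Averaging $(1-z^2/R^2)u(z)$ over the circle $|z|=R$ shows that an entire
function with this bound vanishes at $z=0$, and so $f=\tau u(0)=0$. This is the
whole argument. In particular, the theorem is independent of Weyl--Titchmarsh
theory, of the spectral theorem, and of the behavior of $V$ at infinity.

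The function theory involved is classical. Liouville theorems under much weaker
bounds than \eqref{1.3} go back to Carleman \cite{Ca26}, and the quadratic
factor is the device familiar from Newman's proof of the prime number theorem
\cite{Ne80}.

The paper is arranged as follows. Section \ref{s2} solves the initial value
problem and defines the minimal operators. Section \ref{s3} introduces the
Weyl--Titchmarsh functions, which enter only the explicit formulas for
\eqref{1.2}. Section \ref{s4} proves the standard abstract facts that we use.
Section \ref{s5} contains the main result, Theorem \ref{t5.1}, and its spectral
consequences, Corollaries \ref{c5.2} and \ref{c5.4}. It also recovers the
formulas of \cite[Theorems~6.4, 6.7, and 6.8]{GNWZ}. The proof of Theorem
\ref{t5.1} needs only Lemma \ref{l2.2} and \eqref{4.1}. No result proved in
\cite{GNWZ} is used anywhere, and statement numbers from that paper refer to
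its arXiv version of June 2015.

As for notation, scalar products are linear in the second entry, and we omit
the subscripts on norms, scalar products, and the identity $I$ when the space
is clear. We write $\cB(\cK)$ for the bounded operators on $\cK$, $P_{\cN}$ for
the orthogonal projection onto $\cN$, and $E_A(\cdot)$ for the spectral measure
of a self-adjoint operator $A$. Integrals of vector-valued functions are
Bochner integrals.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Initial Value Problem and the Minimal Operators} \label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix our assumptions and prove the one fact on differential
equations that the main theorem requires.

\begin{hypothesis} \label{h2.1}
Let $J$ be one of $J_+$, $J_-$, $\bbR$. Assume that $V\colon J\to\cB(\cH)$ is
weakly measurable, that $V(x)=V(x)^*$ for a.e.\ $x\in J$, and that
$\|V(\cdot)\|_{\cB(\cH)}$ is integrable over every bounded subinterval of $J$.
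\end{hypothesis}

Since $\cH$ is separable, $V(\cdot)y(\cdot)$ is strongly measurable whenever
$y$ is (cf.\ \cite[Lemma~2.1]{GWZ13}). The next lemma is the usual Picard
iteration; compare \cite[Sect.~2]{GWZ13}.

\begin{lemma} \label{l2.2}
Assume Hypothesis \ref{h2.1} with $J=J_+$, let $c>x_0$, and set
$\cL_c=L^2((x_0,c);dx;\cH)$. For $g\in\cL_c$ and $z\in\bbC$, the problem
\begin{equation}
(\tau-z)y=g \, \text{ a.e.\ on $(x_0,c)$}, \quad y(x_0)=y'(x_0)=0,
\label{2.1}
\end{equation}
has a unique solution $y=K(z)g$ in $W^{2,1}((x_0,c);dx;\cH)$, and $K(\cdot)$ is
an entire $\cB(\cL_c)$-valued function.
\end{lemma}
\begin{proof}
The operator $(Qh)(x)=\int_{x_0}^x dt\,(x-t)h(t)$ is bounded from
$L^1((x_0,c);dx;\cH)$ to $\cC=C([x_0,c];\cH)$, and \eqref{2.1} is equivalent to
the equation $y-Q(V-z)y=-Qg$ for $y\in\cC$. With
$w(x)=(c-x_0)\int_{x_0}^x dt\,(\|V(t)\|+|z|)$, induction on $n$ gives
\begin{equation}
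\big\|\big([Q(V-z)]^n y\big)(x)\big\|_{\cH}\le\frac{w(x)^n}{n!}\|y\|_{\cC},
\quad y\in\cC, \; x\in[x_0,c].
\end{equation}
Thus the Neumann series $\sum_{n\ge0}[Q(V-z)]^n$, whose terms are polynomials
in $z$, converges in $\cB(\cC)$ locally uniformly in $z$. Its sum is the
inverse of $I-Q(V-z)$, and $K(z)=-[I-Q(V-z)]^{-1}Q$ has the stated properties.
\end{proof}

The maximal operators $H_{\pm,\max}$ in $L^2(J_\pm;dx;\cH)$ act as $\tau$ on
\begin{equation}
\big\{u\in L^2(J_\pm;dx;\cH)\cap W^{2,1}_{\rm loc}(J_\pm;dx;\cH)\,\big|\,
\tau u\in L^2(J_\pm;dx;\cH)\big\}.   \label{2.3}
\end{equation}
Their restrictions to functions with compact support in the open interval
$J_\pm$ are denoted by $\dot H_{\pm,\min}$, and the minimal operators
$H_{\pm,\min}$ are the closures of these restrictions. They are densely defined
and symmetric, with $H_{\pm,\min}^*=H_{\pm,\max}$ (see \cite[Sect.~3]{GWZ13}).
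We write
\begin{equation}
\cN_{\pm,z}=\ker\big(H_{\pm,\min}^*-zI\big), \quad z\in\bbC\bs\bbR.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weyl--Titchmarsh Functions on the Half-Line and on the Real Line}
\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The material of this section is needed only for Theorems \ref{t5.3} and
\ref{t5.5}.

\begin{hypothesis} \label{h3.1}
In addition to Hypothesis \ref{h2.1}, let $\alpha=\alpha^*\in\cB(\cH)$ and let
$\tau$ be in the limit-point case at each infinite endpoint $\pm\infty$ of $J$.
That is, $(u(x),v'(x))-(u'(x),v(x))\to0$ as $x\to\pm\infty$ for all
$u,v\in\dom(H_{\pm,\max})$.
\end{hypothesis}

For $u\in\dom(H_{\pm,\max})$, the functions $u$ and $u'$ extend continuously to
the regular endpoint $x_0$, and we set
\begin{align}
\begin{split}
\Gamma_0u&=\cos(\alpha)u(x_0)+\sin(\alpha)u'(x_0), \\
\Gamma_1u&=-\sin(\alpha)u(x_0)+\cos(\alpha)u'(x_0).
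\end{split}
\end{align}
Integration by parts gives Green's formula: for $u,v\in\dom(H_{\pm,\max})$,
\begin{align}
\begin{split}
(\tau u,v)-(u,\tau v)&=\pm[(u'(x_0),v(x_0))-(u(x_0),v'(x_0))] \\
&=\pm[(\Gamma_1u,\Gamma_0v)-(\Gamma_0u,\Gamma_1v)].   \label{3.2}
\end{split}
\end{align}
We take the following facts from \cite{GWZ13}, \cite{GWZ13b}. They define the
objects that appear in the explicit formulas.
\begin{itemize}
\item[$(a)$] The restriction $H_{\pm,\alpha}$ of $H_{\pm,\max}$ to
$\ker(\Gamma_0)$ is a self-adjoint extension of $H_{\pm,\min}$. If $J=\bbR$,
the operator $H$ defined as in \eqref{2.3}, with $\bbR$ in place of $J_\pm$, is
self-adjoint.
\item[$(b)$] For $z\in\bbC\bs\bbR$, the map $\Gamma_0\colon\cN_{\pm,z}\to\cH$
is bijective. Its inverse $\psi_{\pm,\alpha}(z)$ is the Weyl--Titchmarsh
solution, and the Weyl--Titchmarsh function
$m_{\pm,\alpha}(z)=\Gamma_1\psi_{\pm,\alpha}(z)$ lies in $\cB(\cH)$. Moreover,
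$\pm m_{\pm,\alpha}$ is a Nevanlinna--Herglotz function, whose measure we
denote by $\rho_{\pm,\alpha}$.
\end{itemize}
From now on we abbreviate $m_\pm=m_{\pm,\alpha}$. By \eqref{3.2},
\begin{equation}
\|\psi_{\pm,\alpha}(z)h\|^2=\pm(h,\Im(m_\pm(z))h)/\Im(z), \quad h\in\cH.
\end{equation}
So $\psi_{\pm,\alpha}(z)$ is a bounded bijection onto the closed subspace
$\cN_{\pm,z}$. By the open mapping theorem, $\pm\Im(m_\pm(z))/\Im(z)$ has a
positive lower bound. Therefore
\begin{equation}
Y_\pm=[\pm\Im(m_\pm(i))]^{-1/2}\in\cB(\cH), \quad
U_\pm=\psi_{\pm,\alpha}(i)Y_\pm\colon\cH\to\cN_{\pm,i} \, \text{ is unitary}.
\label{3.4}
\end{equation}
If $J=\bbR$, the operator $W(z)=m_-(z)-m_+(z)$ has a uniformly definite
imaginary part, and hence a bounded inverse. The full-line Weyl--Titchmarsh
function is
\begin{equation}
M_\alpha=\begin{pmatrix} W^{-1} & 2^{-1}W^{-1}(m_-+m_+)\\
2^{-1}(m_-+m_+)W^{-1} & m_\pm W^{-1}m_\mp\end{pmatrix},   \label{3.5}
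\end{equation}
where both signs in the last entry give $m_++m_+W^{-1}m_+$. It is a
$\cB(\cH^2)$-valued Nevanlinna--Herglotz function \cite{GWZ13b}, and we denote
its measure by $\Omega_\alpha$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deficiency Subspaces and Donoghue-type $m$-Functions in the Abstract
Setting} \label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here $\dot A$ is a densely defined, closed, symmetric operator in a separable
complex Hilbert space $\cK$. Everything in this section is known (cf.\
\cite{DM91}, \cite{GKMT01}, \cite[Sect.~5]{GNWZ}, \cite{Kr71}); we include the
short proofs.

Let $z\in\bbC\bs\bbR$. Taking the imaginary part of $(u,(\dot A-zI)u)$ gives
the inequality in
\begin{equation}
\|(\dot A-zI)u\|\ge|\Im(z)|\,\|u\|, \;\; u\in\dom(\dot A); \qquad
\ran(\dot A-zI)=\cN_{\ol z}^{\bot}.   \label{4.1}
\end{equation}
The inequality shows that the range is closed, which gives the equality.

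If a restriction of $\dot A$ is self-adjoint in a closed subspace of $\cK$,
then that subspace lies in $\ran(\dot A-zI)=\cN_{\ol z}^\bot$ for all nonreal
$z$. Thus a completely non-self-adjoint operator has no nontrivial self-adjoint
part. The converse, due to Krein \cite{Kr71}, will not be needed.

Now let $A$ be a self-adjoint extension of $\dot A$, and let
$z,\zeta\in\bbC\bs\bbR$. Applying $\dot A^*-zI$ shows that
$(A-\zeta I)(A-zI)^{-1}=I+(z-\zeta)(A-zI)^{-1}$ maps $\cN_\zeta$ into $\cN_z$.
Interchanging $z$ and $\zeta$ gives the inverse map, so
\begin{equation}
(A-iI)(A-zI)^{-1}\cN_i=\cN_z.   \label{4.2}
\end{equation}
Set $\Sigma(\cdot)=P_{\cN_i}E_A(\cdot)|_{\cN_i}$ and
$d\Omega^{Do}_{A,\cN_i}(\lambda)=(\lambda^2+1)\,d\Sigma(\lambda)$. By the
spectral theorem, the Nevanlinna--Herglotz representation of \eqref{1.2} is
\begin{equation}
M^{Do}_{A,\cN_i}(z)=\int_{\bbR}d\Omega^{Do}_{A,\cN_i}(\lambda)
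\bigg[\frac{1}{\lambda-z}-\frac{\lambda}{\lambda^2+1}\bigg].   \label{4.3}
\end{equation}

The space $L^2(\bbR;d\Sigma;\cN_i)$ is the completion, modulo null vectors, of
the simple $\cN_i$-valued Borel functions under the scalar product
$(\chi_Bu,\chi_Cv)=(u,\Sigma(B\cap C)v)$. Multiplication by $\lambda$ in this
space is the self-adjoint operator whose spectral projections are the
multiplications by $\chi_B$.

\begin{lemma} \label{l4.1}
If $\dot A$ is completely non-self-adjoint, then $A$ is unitarily equivalent to
multiplication by $\lambda$ in
$L^2\big(\bbR;(\lambda^2+1)^{-1}d\Omega^{Do}_{A,\cN_i};\cN_i\big)$.
\end{lemma}
\begin{proof}
Since $(E_A(B)u,E_A(C)v)=(u,\Sigma(B\cap C)v)$ for $u,v\in\cN_i$, the map
$\chi_Bv\mapsto E_A(B)v$ extends to an isometry from $L^2(\bbR;d\Sigma;\cN_i)$
into $\cK$. It intertwines multiplication by $\chi_B$ with $E_A(B)$. Its range
is closed, so it contains $\varphi(A)\cN_i$ for every bounded Borel function
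$\varphi$. By \eqref{4.2} the range contains every $\cN_z$, and hence it
equals $\cK$.
\end{proof}

The next lemma is the usual computation with Weyl functions of boundary
triplets (cf.\ \cite{DM91}).

\begin{lemma} \label{l4.2}
Let $B_0,B_1$ be linear maps from $\dom(\dot A^*)$ to a Hilbert space $\cG$
such that
\begin{equation}
(\dot A^*u,v)-(u,\dot A^*v)=(B_1u,B_0v)-(B_0u,B_1v), \quad
u,v\in\dom(\dot A^*).   \label{4.4}
\end{equation}
Suppose that $B_0=0$ on $\dom(A)$, and that for each $z\in\bbC\bs\bbR$ one has
$B_1=M(z)B_0$ on $\cN_z$ with some $M(z)\in\cB(\cG)$. Then
\begin{equation}
\big(u,M^{Do}_{A,\cN_i}(z)v\big)=\big(B_0u,[M(z)-\Re(M(i))]B_0v\big), \quad
u,v\in\cN_i.   \label{4.5}
\end{equation}
\end{lemma}
\begin{proof}
The vector $v_z=v+(z-i)(A-zI)^{-1}v$ lies in $\cN_z$ by \eqref{4.2}, and
$B_0v_z=B_0v$. So \eqref{4.4}, applied to $u$ and $v_z$, gives
\begin{equation}
(z+i)(u,v_z)=\big(B_0u,[M(z)-M(i)^*]B_0v\big).
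\end{equation}
For $z=i$ this reads $(u,v)=(B_0u,\Im(M(i))B_0v)$. By \eqref{1.2}, the left
side of \eqref{4.5} equals $(z+i)(u,v_z)-i(u,v)$, and \eqref{4.5} follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complete Non-Self-Adjointness and Donoghue-type $m$-Functions for
Schr\"odinger Operators} \label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove the main theorem and draw its consequences, first on the
half-lines and then on $\bbR$.

\subsection{The half-line case}
The following statement is \cite[Theorem~6.2]{GNWZ} with the limit-point
assumption removed.

\begin{theorem} \label{t5.1}
Assume Hypothesis \ref{h2.1} with $J=J_\pm$. If $f\in L^2(J_\pm;dx;\cH)$ is
orthogonal to $\cN_{\pm,z}$ for every $z\in\bbC\bs\bbR$, then $f=0$. That is,
$H_{\pm,\min}$ is completely non-self-adjoint.
\end{theorem}
\begin{proof}
By the reflection $x\mapsto2x_0-x$ it suffices to treat $J_+$. Fix $c>x_0$, let
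$K(\cdot)$ be as in Lemma \ref{l2.2}, and let $P_c$ denote restriction to
$(x_0,c)$. Then
\begin{equation}
P_cu=K(z)P_c(H_{+,\min}-zI)u, \quad u\in\dom(H_{+,\min}), \; z\in\bbC.
\label{5.1}
\end{equation}
Indeed, for $u\in\dom(\dot H_{+,\min})$ this is the uniqueness in Lemma
\ref{l2.2}, and both sides are continuous in the graph norm.

Let $z\in\bbC\bs\bbR$. Since $f\perp\cN_{+,\ol z}$, \eqref{4.1} gives
$f=(H_{+,\min}-zI)u$ for some $u$ with $\|u\|\le\|f\|/|\Im(z)|$. By
\eqref{5.1}, the entire $\cL_c$-valued function $F(z)=K(z)P_cf$ therefore
satisfies
\begin{equation}
\|F(z)\|\le\|f\|/|\Im(z)|, \quad z\in\bbC\bs\bbR.
\end{equation}
Apply the mean value property to $(1-z^2/R^2)F(z)$ on the circle $|z|=R$. As
$|1-e^{2i\theta}|=2|\sin(\theta)|$, one finds
\begin{equation}
\|F(0)\|=\bigg\|\frac{1}{2\pi}\int_0^{2\pi}d\theta\,
\big(1-e^{2i\theta}\big)F\big(Re^{i\theta}\big)\bigg\|\le\frac{2\|f\|}{R},
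\quad R>0.
\end{equation}
Hence $F(0)=0$, and $P_cf=\tau F(0)=0$. Since $c$ was arbitrary, $f=0$.
\end{proof}

Theorem \ref{t5.1} and Lemma \ref{l4.1} together give the spectral statement.

\begin{corollary} \label{c5.2}
Assume Hypothesis \ref{h2.1} with $J=J_\pm$. Every self-adjoint extension $A$
of $H_{\pm,\min}$ is unitarily equivalent to multiplication by $\lambda$ in
\[
L^2\big(\bbR;(\lambda^2+1)^{-1}d\Omega^{Do}_{A,\cN_{\pm,i}};\cN_{\pm,i}\big).
\]
Under Hypothesis \ref{h3.1} this applies to $A=H_{\pm,\alpha}$.
\end{corollary}

Next we express the Donoghue-type $m$-function in terms of $m_\pm$.

\begin{theorem} \label{t5.3}
Assume Hypothesis \ref{h3.1} with $J=J_\pm$, and let $Y_\pm$, $U_\pm$ be given
by \eqref{3.4}. Then, for $z\in\bbC\bs\bbR$,
\begin{align}
m^{Do}_{\pm,\alpha}(z)&:=U_\pm^*M^{Do}_{H_{\pm,\alpha},\cN_{\pm,i}}(z)U_\pm
=\pm Y_\pm[m_\pm(z)-\Re(m_\pm(i))]Y_\pm,   \label{5.4} \\
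\omega^{Do}_{\pm,\alpha}&:=U_\pm^*\Omega^{Do}_{H_{\pm,\alpha},\cN_{\pm,i}}U_\pm
=Y_\pm\rho_{\pm,\alpha}Y_\pm.   \label{5.5}
\end{align}
In particular, $\omega^{Do}_{\pm,\alpha}$ determines $H_{\pm,\alpha}$ up to
unitary equivalence.
\end{theorem}
\begin{proof}
By \eqref{3.2}, Lemma \ref{l4.2} applies with $B_0=\Gamma_0$,
$B_1=\pm\Gamma_1$, and $M=\pm m_\pm$. Since $\Gamma_0U_\pm=Y_\pm$, it gives
\eqref{5.4}. A Nevanlinna--Herglotz function determines its measure, so
\eqref{5.5} follows from \eqref{4.3} and \eqref{5.4}. The last assertion
follows from Corollary \ref{c5.2}, because $U_\pm$ is unitary.
\end{proof}

\subsection{The full-line case}
Let $J=\bbR$, and write $u=u_-\oplus u_+$ according to the decomposition
$L^2(\bbR;dx;\cH)=L^2(J_-;dx;\cH)\oplus L^2(J_+;dx;\cH)$. Following
\cite{GNWZ}, we use the minimal operator
\begin{equation}
H_{\min}=H_{-,\min}\oplus H_{+,\min}, \quad \text{for which} \quad
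\cN_z=\cN_{-,z}\oplus\cN_{+,z}.
\end{equation}

\begin{corollary} \label{c5.4}
Assume Hypothesis \ref{h2.1} with $J=\bbR$. Then $H_{\min}$ is completely
non-self-adjoint, and each of its self-adjoint extensions $A$ is unitarily
equivalent to multiplication by $\lambda$ in
$L^2\big(\bbR;(\lambda^2+1)^{-1}d\Omega^{Do}_{A,\cN_i};\cN_i\big)$. Under
Hypothesis \ref{h3.1} this applies to $A=H$.
\end{corollary}
\begin{proof}
If $f$ is orthogonal to every $\cN_z$, then $f_\pm$ is orthogonal to every
$\cN_{\pm,z}$, so $f=0$ by Theorem \ref{t5.1}. Now use Lemma \ref{l4.1}. The
operator $H$ is closed and extends $\dot H_{-,\min}\oplus\dot H_{+,\min}$, so
it extends $H_{\min}$.
\end{proof}

To state the analog of Theorem \ref{t5.3}, let $Y=Y_-\oplus Y_+$, let
$U=U_-\oplus U_+\colon\cH^2\to\cN_i$, and introduce the functions of
$z\in\bbC\bs\bbR$
\begin{equation}
X=\begin{pmatrix} m_- & -m_+\\ -I & I\end{pmatrix}, \quad
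Z=\frac12\begin{pmatrix} I & I\\ m_- & m_+\end{pmatrix}.
\end{equation}
Matrix multiplication and \eqref{3.5} give
\begin{equation}
X^{-1}=\begin{pmatrix} W^{-1} & W^{-1}m_+\\ W^{-1} & W^{-1}m_-\end{pmatrix},
\quad M_\alpha=ZX^{-1}.   \label{5.8}
\end{equation}

\begin{theorem} \label{t5.5}
Assume Hypothesis \ref{h3.1} with $J=\bbR$, and set
\begin{align}
\begin{split}
&T_\alpha=X(i)Y, \quad
E_\alpha=\begin{pmatrix} 0 & E_{\alpha,0,1}\\ E_{\alpha,0,1}^* & 0
\end{pmatrix}, \\
&E_{\alpha,0,1}=2^{-1}Y_-[m_+(i)-m_-(i)^*]Y_+.   \label{5.9}
\end{split}
\end{align}
Then $T_\alpha^{-1}=Y^{-1}X(i)^{-1}\in\cB(\cH^2)$ and, for $z\in\bbC\bs\bbR$,
\begin{align}
M^{Do}_\alpha(z)&:=U^*M^{Do}_{H,\cN_i}(z)U
=T_\alpha^*M_\alpha(z)T_\alpha+E_\alpha,   \label{5.10} \\
\Omega^{Do}_\alpha&:=U^*\Omega^{Do}_{H,\cN_i}U
=T_\alpha^*\Omega_\alpha T_\alpha.   \label{5.11}
\end{align}
In particular, $\Omega^{Do}_\alpha$ determines $H$ up to unitary equivalence.
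\end{theorem}
\begin{proof}
For $u\in\dom(H_{\min}^*)$, form the jumps and the averages of the boundary
values,
\begin{equation}
B_0u=\begin{pmatrix}\Gamma_1u_--\Gamma_1u_+\\
\Gamma_0u_+-\Gamma_0u_-\end{pmatrix}, \quad
B_1u=\frac12\begin{pmatrix}\Gamma_0u_-+\Gamma_0u_+\\
\Gamma_1u_-+\Gamma_1u_+\end{pmatrix}.
\end{equation}
Then $B_0=0$ on $\dom(H)$. Adding the two formulas \eqref{3.2} and using
\[
2[(a_+,b_+)-(a_-,b_-)]=(a_++a_-,b_+-b_-)+(a_+-a_-,b_++b_-)
\]
gives \eqref{4.4}. For $u\in\cN_z$ and $h=(\Gamma_0u_-,\Gamma_0u_+)^\top$ one
has $B_0u=X(z)h$ and $B_1u=Z(z)h$. So $B_1=M_\alpha(z)B_0$ on $\cN_z$ by
\eqref{5.8}, and $B_0U=T_\alpha$. Lemma \ref{l4.2} now gives \eqref{5.10} with
the constant term
\[
-T_\alpha^*\Re(M_\alpha(i))T_\alpha=-Y\Re\big(X(i)^*Z(i)\big)Y.
\]
This equals $E_\alpha$, because
\begin{equation}
X^*Z=\frac12\begin{pmatrix} m_-^*-m_- & m_-^*-m_+\\
m_--m_+^* & m_+-m_+^*\end{pmatrix}.
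\end{equation}
Comparing measures in \eqref{5.10} gives \eqref{5.11}, and the last assertion
follows from Corollary \ref{c5.4}.
\end{proof}

\begin{remark} \label{r5.6}
$(i)$ If $\{e_j\}$ is an orthonormal basis of $\cH$, then $\{U_\pm e_j\}$ is
the basis of $\cN_{\pm,i}$ used in \cite{GNWZ}. Written in these bases,
\eqref{5.4} and \eqref{5.10} are the double sums in
\cite[Theorems~6.4 and 6.8]{GNWZ}. On $J_-$, that paper places an extra minus
sign in both the definition \eqref{1.2} and the sum.

$(ii)$ Formula \eqref{5.10} is \cite[Theorem~6.7]{GNWZ}, except that the arXiv
version of June 2015 prints $E_\alpha$ with the opposite sign. The sign does
not affect the measures, and it can be checked for $\cH=\bbC$, $V=0$,
$\alpha=0$. There $m_\pm(i)=\pm e^{3\pi i/4}$, and the off-diagonal entries of
$T_0^*M_0(i)T_0$ equal $1$. Since $M^{Do}_0(i)=iI$ by \eqref{1.2}, one must
have $E_{0,0,1}=-1$, in agreement with \eqref{5.9}. \hfill$\diamond$
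\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
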